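\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newenvironment{exs}{\par\medskip\noindent\textbf{Examples.}}{\par\medskip}

\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Gmo}[1]{\mathbf{G}_{m,#1}}
\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\uu}{^{\mathrm{u}}}
\newcommand{\lin}{^{\mathrm{lin}}}
\newcommand{\red}{^{\mathrm{red}}}
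\newcommand{\sss}{^{\mathrm{ss}}}
\newcommand{\ssc}{^{\mathrm{sc}}}
\newcommand{\tor}{^{\mathrm{tor}}}
\newcommand{\ab}{^{\mathrm{ab}}}
\newcommand{\ad}{^{\mathrm{ad}}}
\newcommand{\fl}{_{\mathrm{fppf}}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\UPic}{UPic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Brt}{\Br_{\mathrm t}}

\title[Brauer group of a homogeneous space]{A formula for the Brauer group of a homogeneous space in positive and mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a homogeneous space, with arbitrary stabilizers, of a smooth group scheme $G$ having a Chevalley decomposition over a regular base $S$. We compute a canonical subgroup of $\Br(X)$, including its torsion at primes not invertible on $S$, from central extensions of the stabilizers. This subgroup is all of $\Br(X)$ if $S$ has generic characteristic zero. In characteristic $p$, for $G$ reductive and smooth stabilizers, it is the whole Brauer group over every extension field if and only if $G$ fixes every global $1$-form on $X$. For connected stabilizers we also extend Demarche's complex of length $3$ to such bases, with no rational point and no condition on $\Pic(G)$.
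\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The purpose of this paper is to compute the Brauer group of a homogeneous space when the base is not a field of characteristic zero. The difficulty lies in the $p$-primary torsion for primes $p$ which are not invertible on the base. We obtain a formula for the whole group in mixed characteristic, and a criterion for it to give the whole group in characteristic $p$.

We first fix notation. The base $S$ is a regular integral noetherian scheme, for instance the spectrum of any field, and $\Br=H^2(-,\Gm)$. A smooth separated $S$-group $G$ of finite type is \emph{admissible} if it has smooth closed normal subgroups $G\uu\subset G\lin$ such that $G\uu$ is, \'etale locally on $S$, an iterated extension of copies of $\Ga$, the group $G\red=G\lin/G\uu$ is reductive, and $G\ab=G/G\lin$ is an abelian scheme. It is \emph{linear} if $G=G\lin$. Over a perfect field every smooth connected group is admissible, by Chevalley's theorem.

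Let $X$ be a homogeneous space of $G$, with action $\rho:G\times X\to X$. We consider two subgroups $\Br_1(X,G)\subset\Brt(X,G)$ of $\Br(X)$.
\begin{itemize}
\item A class $b$ lies in $\Br_1(X,G)$ if $\rho^*b\in\Br(G\times X)$ vanishes \'etale locally on $X$. Over a field $k$, for smooth stabilizers, this is the group $\Ker(\Br(X)\to\Br(G_{k_s}))$ of \cite{BD} and \cite{Dem}.
\item A class $b$ lies in $\Brt(X,G)$, and is called \emph{tame} (along the orbits), if for every separably closed field $K$ and every $x\in X(K)$, its pullback under $G\lin_K\to X$, $g\mapsto gx$, has order invertible in $K$.
\end{itemize}

Let $G\sss$ be the derived group of $G\red$ and $G\tor=G\red/G\sss$. Replacing $G$ by a central extension by a torus changes neither subgroup, so we may suppose $G\sss$ simply connected (Lemma \ref{lem:sc}). The quotient $Q$ of $G$ by $\Ker(G\lin\to G\tor)$ is a semi-abelian scheme. Let $G_n\to G$ be the pullback of $[n]:Q\to Q$. For $H\subset G$, let $H_n\subset G_n$ be its inverse image. We write $\Ext$ for groups of central extensions of $S$-group schemes, and take direct limits over $n$ ordered by divisibility.

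\begin{thm}
Let $X$ be a homogeneous space of an admissible $S$-group $G$, with $G\sss$ simply connected.
\begin{itemize}
\item[(A)] Suppose that the stabilizers $H$ are linear and admissible. The character lattices of the Cartan tori of $H$ and of $H\ssc$ descend to $S$, and $X\ab=X/G\lin$ is a torsor under $G\ab$. For the natural complex
$$\wh C_X:=\bigl[\wh{G\lin}\to\Pic_{X\ab/S}\oplus\wh{T_H}\to\wh{T_{H\ssc}}\bigr],$$
in degrees $0,1,2$, there is a canonical exact sequence
$$\Br(S)\to\Br_1(X,G)\to\HH^2(S,\wh C_X)\to\Ker\bigl(H^3(S,\Gm)\to H^3(X,\Gm)\bigr).$$

\item[(B)] Let the stabilizers be arbitrary. For every $d\geq1$ there is an exact sequence
$$0\to\Pic(X)/d\to\varinjlim H^2\fl([X/G_n],\mu_d)\to\Brt(X,G)[d]\to0 .$$
If $G$ is linear, then $\Brt(X,G)$ and $\Br_1(X,G)$ have the same $p$-primary part for every prime $p$ not invertible on $S$. If moreover $X=G/H$, then
$$\Brt(X,G)\cong\Br(S)\oplus\varinjlim\Ext(H_n,\Gm).$$

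\item[(C)] One has $\Brt(X,G)=\Br(X)$ if the function field of $S$ has characteristic zero, or if $X$ is proper over $S$.

\item[(D)] Let $S=\Spec k$, with $k$ of characteristic $p>0$. If $G\lin$ is reductive and the stabilizers are smooth, then $\Brt(X_K,G_K)=\Br(X_K)$ for all fields $K\supset k$ if and only if $G$ acts trivially on $H^0(X,\Omega^1_{X/k})$. If instead $X$ is affine of dimension at least $2$, then $\Br(X)/\Brt(X,G)$ is a direct sum of $\max(|k|,\aleph_0)$ copies of $\Q_p/\Z_p$.
\end{itemize}
\end{thm}

The stabilizers in (B) and (C) need not be smooth, connected or affine. The tame classes are exactly the classes which are invariant under some $G_n$ (Proposition \ref{prop:equiv}). No prime is invertible in the ring of integers of a number field. Over such a ring, for $G$ linear, the complex of lattices in (A) therefore computes the \emph{whole} Brauer group. For example, $\Br(G/H)\cong\Pic(H_{\ov\Q})$ for linear admissible $\Z$-groups $H\subset G$ with $G\sss$ simply connected (Corollary \ref{cor:Z}).

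The starting point is Demarche's theorem \cite{Dem}, which followed work of Sansuc \cite{San} and of Borovoi and van Hamel \cite{BvH09,BvH12}. It computes $\Br_1(X,G)/\Br(k)$ over a field $k$ of characteristic zero, for connected stabilizers, when $\Pic(\ov G)=0$ or $X(k)\neq\emptyset$. Demarche and Harari \cite[\S3]{DH} obtained the same formula over any field for $X=G/H$ with $G$ and $H$ reductive. Gonz\'alez-Avil\'es \cite{GA} treated the case $X=G$ reductive over a regular base. In characteristic zero, Cao \cite{Cao} described $\Br_1(X,G)$ by an invariance property. The full Brauer group has been computed for semisimple simply connected $G$ in characteristic zero, by Lucchini Arteche \cite{LA} for finite stabilizers and by Bhaumik and Saha \cite{BS} for connected stabilizers over $\mathbf C$. See also \cite{Lop} for classifying stacks. Transcendental classes on tori are studied by Demeio \cite{Dme} and by Petrov and Skorobogatov \cite{PS}, and homogeneous projective bundles on abelian varieties by Brion \cite{Bri13}.

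Part (A) removes the alternative hypotheses of \cite{Dem} together with the restriction on the base. Parts (B) to (D) deal with all stabilizers and with the rest of the Brauer group. Their main tool in characteristic $p$ is an elementary form of Kato's refined Swan conductor \cite{Kat}, which we apply along the orbits of one-parameter subgroups. The idea that global differential forms control wild Brauer classes comes from Bright and Newton \cite{BN}; see also \cite{Val}.

The last assertion of (D) shows that no complex of lattices can compute the whole Brauer group in characteristic $p$. Section \ref{sec:hyp} shows that admissibility is needed, as are both hypotheses in the criterion of (D). We do not determine $\Br(X)/\Brt(X,G)$ for every non-affine $X$. For non-admissible groups over an imperfect field we only prove an analogue of (A) (Corollary \ref{cor:anyG}).

\section{Preliminaries on the Brauer groups of lines and of group schemes}

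Cohomology is \'etale unless otherwise indicated. The Brauer group of a regular integral noetherian scheme $U$ injects into that of its function field \cite[II]{Gro}. In particular it is torsion, and a morphism $V\to U$ with a rational section is injective on Brauer groups. For $b\in\Br(X)$ and $y:U\to X$ we write $b(y)=y^*b$. The $p$-primary part of an abelian group $M$ is $M\{p\}$.

\subsection{Admissible groups and homogeneous spaces}

Let $G$ be a smooth separated $S$-group of finite type with connected fibres. A \emph{homogeneous space} of $G$ is a smooth separated $S$-scheme $X$ of finite type, with non-empty fibres and an action such that $G\times X\to X\times X$ is surjective. Then $X$ is regular and integral, and has sections \'etale locally on $S$. The orbit map of such a section $x$ is faithfully flat and identifies $X$ with $G/H$. These flat groups $H$ are the \emph{stabilizers}.

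If the stabilizers are smooth, then $b\in\Br_1(X,G)$ if and only if $b(gx)\in\Br(G)$ vanishes \'etale locally on $S$. For one direction, pull back an \'etale covering of $X$ along $x$. For the other, if $b(gx)=0$ then $b(gg'x)=0$ on $G\times G$, and $g'\mapsto g'x$ has sections \'etale locally on $X$.

The subgroups $G\uu$ and $G\lin$ of an admissible group are determined by their generic fibres. They are therefore unique, and admissibility is an \'etale local property.

\begin{lem}\label{lem:sc}
An admissible group $G$ has a central extension $G'$ by a torus which is admissible, with ${G'}\sss$ simply connected. For a homogeneous space $X$ of $G$ one has $\Br_1(X,G')=\Br_1(X,G)$ and $\Brt(X,G')=\Brt(X,G)$. If the stabilizers in $G$ are linear admissible, so are those in $G'$.
\end{lem}

\begin{proof}
Let $G\ad$ and $G\ssc$ be the adjoint and simply connected groups attached to $G\red$. As $G$ has connected fibres, its action on $G\red$ by conjugation defines a homomorphism $G\to G\ad$ \cite[XXIV, 1.3]{SGA3}. The centre $Z$ of $G\ssc$ lies in the universal Cartan torus $P$ of $G\ssc$. Put $G^+=(G\ssc\times P)/Z$ and $G'=G\times_{G\ad}G^+$. This is an admissible central extension of $G$ by $P$, with ${G'}\uu=G\uu\times1$. The projection ${G'}\sss\to G\ssc$ is a central isogeny, hence an isomorphism.

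Over a strictly henselian base $P$ is split, so $G'\to G$ and ${G'}\lin\to G\lin$ have rational sections. This gives the two equalities.

A stabilizer $H'$ is a central extension of a stabilizer $H$ by $P$. Locally on $S$, the scheme $H\uu$ is an affine space, its line bundles are trivial and its units are constant. So $H'\to H$ has a unique section over $H\uu$ preserving the identity, also after smooth base change. By uniqueness it is a homomorphism with normal image. The quotient of $H'$ by this image is a central extension of $H\red$ by $P$, hence reductive.
\end{proof}

\subsection{Lines}\label{sec:lines}

By a \emph{line} we mean $\A^1$ or $\Gm$, with coordinate $t$ and base point $t=1$. Let $F$ be a field with separable closure $F_s$. The Hochschild--Serre spectral sequence gives
\begin{equation}\label{eq:lines}
\begin{aligned}
\Ker(\Br(\A^1_F)\to\Br(\A^1_{F_s}))&=\Br(F),\\
\Ker(\Br(\Gmo{F})\to\Br(\Gmo{F_s}))&=\Br(F)\oplus H^1(F,\Q/\Z),
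\end{aligned}
\end{equation}
where a character $\chi$ corresponds to the cyclic algebra $(\chi,t)$. By Tsen's theorem, the Brauer group of a line over $F_s$ is zero in characteristic zero and $p$-primary in characteristic $p$.

\begin{lem}\label{lem:unram}
Let $U$ be a regular integral noetherian scheme with function field $F$, and let $\chi\in H^1(F,\Q/\Z)$. If $(\chi,t)\in\Br(\Gmo{U})$, then $\chi\in H^1(U,\Q/\Z)$.
\end{lem}

\begin{proof}
By purity of the branch locus, we may assume that $U$ is the spectrum of a strictly henselian discrete valuation ring $R$, and must show that $\chi=0$. Let $\varpi$ be a uniformizer and $\kappa$ the residue field. If $\chi\neq0$, we replace it by a multiple of prime order $\ell$, which defines a cyclic extension $E/F$.

If $\ell$ is invertible in $\kappa$, then $E=F(\varpi^{1/\ell})$. The residue of $(\chi,t)$ along the special fibre is the class of $t^j$ in $\kappa(t)^*/\kappa(t)^{*\ell}$, with $j$ prime to $\ell$. It is non-zero, a contradiction.

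Suppose that $\kappa$ has characteristic $\ell$. The integral closure $R_E$ of $R$ in $E$ is free of rank $\ell$. The extension is either totally ramified or has a purely inseparable residue extension of degree $\ell$, so $R_E/\varpi\cong\kappa[y]/(y^\ell-c)$ for some $c\in\kappa$. Let $R'$ be the strict henselization of $R[t]$ at $(\varpi)$, with residue field $\kappa'=\kappa(t)_s$. The ring $R_E\otimes_RR'$ is local and regular, so it is a discrete valuation ring. As $\Br(R')=0$, the unit $t$ is the norm of a unit of this ring. The norm of $\kappa'[y]/(y^\ell-c)$ over $\kappa'$ is the $\ell$-th power map. Hence $t$ lies in the compositum $\kappa\kappa'^{\ell}$. This is absurd, since $d/dt$ extends to $\kappa'$ and kills that subfield.
\end{proof}

\begin{lem}\label{lem:product}
Let $V$ be a product of lines over a separably closed field $K$ of characteristic $p$, and let $\beta\in\Br(V)\{p\}$. Suppose that over every separably closed extension of $K$, the class $\beta$ vanishes on each line obtained by fixing all coordinates but one. Then $\beta=0$.
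\end{lem}

\begin{proof}
We may assume $\dim V\geq2$. By induction, $\beta$ vanishes on each hypersurface $t_i=1$. Apply \eqref{eq:lines} to the $i$-th factor, over the function field $F_i$ of the product of the others. If some factor is $\A^1$, we get $\beta=0$. Otherwise $\beta=(\chi_1,t_1)=(\chi_2,t_2)$ with $\chi_i\in H^1(F_i,\Q_p/\Z_p)$. For large $r$, the substitution $t_2\mapsto t_2^{p^r}$ kills $(\chi_2,t_2)$. So $\chi_1$ vanishes in a purely inseparable extension of $F_1$, and $\chi_1=0$.
\end{proof}

\subsection{The leading term of a class of order $p$}\label{sec:lead}

On a regular $\F_p$-scheme $U$, let $\Omega^i$ denote the sheaves of \emph{absolute} differential forms, $Z^1$ the closed $1$-forms and $C$ the Cartier operator. There is an exact sequence of \'etale sheaves
$$0\to\Gm\xrightarrow{\,p\,}\Gm\xrightarrow{d\log}Z^1\xrightarrow{1-C}\Omega^1\to0 .$$
This is \cite[III.4.14]{Mil} for $U$ smooth over $\F_p$, and the general case follows by passing to the limit with Popescu's theorem. A global $1$-form $\omega$ thus defines, functorially, a class $[\omega]\in\Br(U)[p]$. If $U$ is affine, then $Z^1$ and $\Omega^1$ have no higher cohomology. Hence $\Br(U)$ is $p$-divisible (a theorem of \cite{KOS}), and if moreover $\Pic(U)=0$ then
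$$\Br(U)[p]=\Omega^1(U)/(1-C)Z^1(U).$$

Take $U=\Gmo{R}$, with $R$ a regular local $\F_p$-algebra. We grade forms by $\deg t=1$ and $\deg(dt/t)=0$. Then $d$ preserves degrees. The operator $C$ sends closed forms of degree $m$ to forms of degree $m/p$, and to zero if $p\nmid m$. Separating negative, zero and positive degrees gives
$$\Br(\Gmo{R})[p]=B_-(R)\oplus B_0(R)\oplus B_+(R).$$

\begin{lem}\label{lem:lead}
Every non-zero $\gamma\in B_+(R)$ is the class of a form $\omega_1+\dots+\omega_m$, with $\omega_i$ of degree $i$ and $d\omega_m\neq0$. Conversely, such a form has a non-zero class. The integer $m$ and the \emph{leading term}
$$\sigma(\gamma):=d\omega_m=t^m(\alpha_2+\alpha_1\wedge dt/t),\qquad\alpha_i\in\Omega^i_R,$$
depend only on $\gamma$. If $R$ is a separably closed field, then $B_0(R)=0$.
\end{lem}

\begin{proof}
A closed top component $\omega_m$ may be replaced by $C\omega_m$, which is zero or of smaller positive degree. This proves existence. If $\eta$ is closed with components of positive degree, then $(1-C)\eta$ and $\eta$ have the same top component. So the top component of a form with trivial class in $B_+(R)$ is closed. This gives the converse, and uniqueness follows by applying it to the difference of two representatives.

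A form of degree $0$ is $\omega+f\,dt/t$, with $\omega\in\Omega^1_R$ and $f\in R$. If $R$ is a separably closed field, then $[\omega]=0$, and $f\,dt/t=(1-C)(g^p\,dt/t)$ for a root $g$ of $g^p-g=f$.
\end{proof}

It follows that a homomorphism $R\to R'$ which is injective on $\Omega^1$ and $\Omega^2$ is injective on $B_+$ and preserves leading terms. If $s\in R^{*p}$, then $ds=0$, and the substitution $t\mapsto st$ multiplies $\sigma(\gamma)$ by $s^m$.

\begin{cor}\label{cor:scaling}
Let $K$ be separably closed of characteristic $p$, and let $n\geq1$. If $\gamma\in\Br(\Gmo{K})$ satisfies $\gamma(s^nt)=\gamma(t)$ for all $s\in K^*$, then $\gamma=0$.
\end{cor}

\begin{proof}
Otherwise, after taking a multiple and possibly inverting $t$, the class $\gamma$ has order $p$ and a non-zero component in $B_+(K)$. Its leading term gives $s^{pnm}=1$ for all $s\in K^*$, which is impossible.
\end{proof}

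\subsection{Linear groups and abelian schemes}

\begin{prop}\label{prop:local}
Let $R$ be a strictly henselian regular local ring with fraction field $F$. Let $L$ be a linear admissible $R$-group with $L\sss$ simply connected, and $T=L\tor$.
\begin{itemize}
\item[(a)] $\cO(L)^*=R^*\times\wh T$ and $\Pic(L)=0$.
\item[(b)] The map $\Br(L)\to\Br(L_{F_s})$ is injective.
\item[(c)] If $d$ is invertible in $F$, every class in $\Br(L)[d]$ vanishes on $L_d=L\times_{T,[d]}T$.
\item[(d)] If $F$ has characteristic zero and the prime $p$ is not invertible in $R$, then $\Br(L)\{p\}=0$.
\end{itemize}
\end{prop}

\begin{proof}
The group $L\red$ is split, and $L\to L\red$ is a trivial torsor. The map from a split maximal torus of $L\red$ onto $T$ has a section. So there is a scheme section $T\to L$, and $L\cong\A^e\times L\sss\times T$ as a scheme over $T$. The big cell provides a dense open subset of $L$ which is a product of lines.

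(a) Over $F$ this is \cite[6.5, 6.9]{San}. It extends to $R$ because $R$ is factorial and $L$ is smooth with integral fibres.

(b) Let $t_1,\dots,t_r$ be a basis of $\wh T$. By (a) over $F_s$ and Hochschild--Serre, a class in the kernel is of the form $c+\sum(\chi_i,t_i)$ on $L_F$, with $c\in\Br(F)$. Its value at the identity lies in $\Br(R)=0$, so $c=0$. Restrict to the $i$-th axis of $T$ through the section. Lemma \ref{lem:unram} gives $\chi_i\in H^1(R,\Q/\Z)=0$.

(c) By (b) for $L_d$, we may assume that $R$ is a separably closed field. Then $H^i(L\sss,\Z/d)=0$ for $i=1,2$ (compare \cite{Gil}). Indeed, let $B$ be a Borel subgroup of $L\sss$ and $M=\wh B/d$. In the Leray spectral sequence of $L\sss\to L\sss/B$, the terms $E_2^{1,j}$ vanish and $d_2:M\to H^2(L\sss/B,\Z/d)$ is bijective. So the derivation $d_2:\bigwedge^2M\to M\otimes M$ is injective, and the claim follows. By the K\"unneth formula, $H^2(L,\mu_d)=H^2(T,\mu_d)$. This group surjects onto $\Br(L)[d]$ and is killed by $[d]^*$.

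(d) Let $U$ be regular and integral, with function field of characteristic zero. By \eqref{eq:lines} and Lemma \ref{lem:unram},
$$\Br(\A^1_U)=\Br(U),\qquad\Br(\Gmo{U})=\Br(U)\oplus H^1(U,\Q/\Z).$$
Restricting to the big cell, it is enough to show that $H^1(V,\Z/p)=0$ for every product of lines $V$ over $R$. A non-trivial $\Z/p$-torsor on $V$ splits at the base point, so it remains non-trivial over $\ov F$. It is then geometrically non-trivial on an axis $\Gm$, and we may assume $V=\Gm$. Over $F(\mu_p)$ the covering is $t\mapsto t^p$. Let $R_1$ be the normalization of $R$ in $F(\mu_p)$. A finite \'etale covering of a normal scheme is the normalization in its generic fibre, so $t\mapsto t^p$ is \'etale over $R_1$. But $p$ is not a unit of $R_1$.
\end{proof}

The next statement is close to results of Hoobler \cite{Hoo}. We give a proof which includes $p$-torsion over imperfect fields.

\begin{prop}\label{prop:abelian}
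Let $A$ be an abelian scheme over a regular integral noetherian scheme. If $\gamma\in\Br(A)[d]$ vanishes along the zero section, then $[2d^2]^*\gamma=0$.
\end{prop}

\begin{proof}
We may assume that the base is a field $F$. Over $\ov F$, the map $[d]^*$ kills the $d$-torsion of the Brauer group. For $d$ invertible in $F$, this follows from $H^2=\bigwedge^2H^1$ with coefficients in $\Z/d$. In characteristic $p$, the map $[p]$ factors through the relative Frobenius. Over $\ov F$ the latter differs by an isomorphism of schemes from the absolute Frobenius, which acts by $p$ on $H^2(-,\Gm)$. This settles the case $d=p^r$.

So $\gamma'=[d]^*\gamma$ vanishes over a finite extension of $F$. By the fppf Leray spectral sequence, $\gamma'$ is a $d$-torsion element of the subgroup $H^1\fl(F,\mathbf{Pic}_{A/F})$ of $\Br(A)$. The theorem of the cube gives $[2d]^*=d(2d+1)+d(2d-1)[-1]^*$ on $\mathbf{Pic}_{A/F}$. Hence $[2d]^*\gamma'=0$.
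\end{proof}

\subsection{Quotient stacks}

Let $\mathcal Y$ be the quotient stack of a smooth $S$-scheme $Y$ by a smooth $S$-group. We use the site of smooth $S$-schemes equipped with a morphism to $\mathcal Y$, with \'etale coverings. The map $Y\to\mathcal Y$ is a covering. The cohomology of $\Gm$ on this site is its fppf cohomology, by \cite[III, 11.7]{Gro} and descent. So $H^i\fl(\mathcal Y,\mu_d)$ is the hypercohomology of $[\Gm\xrightarrow{d}\Gm]$. Direct images on $S$ are restricted to its small \'etale site.

Let $L$ be linear admissible with $L\sss$ simply connected, let $\wh L=\wh{L\tor}$, and let $u:Y\to[Y/L]$ be the projection. Proposition \ref{prop:local}(a) gives
\begin{equation}\label{eq:torsor}
0\to\Gm\to u_*\Gm\to\wh L\to0\qquad\text{and}\qquad R^1u_*\Gm=0 .
\end{equation}
As $u$ has connected fibres, $H^1([Y/L],\wh L)$ injects into $H^1(Y,\wh L)$. Since $Y$ is normal, the latter group is torsion, and it is zero if $\wh L$ is constant.

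\section{The complex attached to a homogeneous space with connected stabilizers}

In this section $G$ is a smooth separated $S$-group of finite type with connected fibres, and $f:X\to S$ is a homogeneous space with linear admissible stabilizers.

\subsection{General construction}

Demarche \cite{Dem} works with a torsor over $X$ under the adjoint group of the stabilizer. We use a flag bundle instead. Let $\pi:Y\to X$ be the scheme of Borel subgroups of the reductive quotient of the stabilizer group scheme over $X$ \cite[XXII, 5.8.3]{SGA3}, and put $g=f\pi$. \'Etale locally on $S$, the map $\pi$ is $G/B\to G/H$, with $B$ split solvable.

For a group $L$ acting on $Y$, let $\Pic^L_{Y/S}$ be the first direct image of $\Gm$ under $[Y/L]\to S$. It is the sheaf of classes of $L$-linearized line bundles. Define
$$\wh{T_H}:=\Pic^G_{Y/S},\qquad P=\wh{T_{H\ssc}}:=f_*R^1\pi_*\Gm .$$
The first sheaf is locally $\wh B$. The sheaf $R^1\pi_*\Gm$ is locally constant, with fibre the weight lattice $\Pic(H/B)$. Locally on $S$ it becomes constant on $G$, hence is constant on $X$, because $G\to X$ has connected fibres. So $P$ is a locally constant lattice and $R^1\pi_*\Gm=f^*P$.

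Let $\UPic(Y)$ be the cone of $\Gm\to\tau_{\leq1}\R g_*\Gm$. Restriction to the fibres of $\pi$ maps $\cH^1(\UPic(Y))=\Pic_{Y/S}$ to $P$. We put
$$C_X:=\Cone\bigl(\UPic(Y)\to P[-1]\bigr)[-1].$$
Concretely, one represents $\UPic(Y)$ by a complex in degrees $\leq1$ and appends $P$ in degree $2$.

\begin{prop}\label{prop:CX}
There is a canonical exact sequence
\begin{multline*}
0\to\cO(X)^*/\cO(S)^*\to\HH^0(S,C_X)\to\Pic(S)\to\Pic(X)\to\HH^1(S,C_X)\\
\to\Br(S)\to\Br_1(X,G)\to\HH^2(S,C_X)\to\Ker\bigl(H^3(S,\Gm)\to H^3(X,\Gm)\bigr).
\end{multline*}
\end{prop}

\begin{proof}
Put $E=\R f_*\tau_{\leq1}\R\pi_*\Gm$ and $J=\R f_*f^*P[-1]$. As $\pi_*\Gm=\Gm$, we have $\R f_*\Gm=\Cone(E\to J)[-1]$. The map $E\to\R g_*\Gm$ is bijective on $\cH^0$ and $\cH^1$ and injective on $\cH^2$. Moreover $\tau_{\leq1}J=P[-1]$. Consider
$$K:=\Cone(\tau_{\leq1}E\to\tau_{\leq1}J)[-1]\longrightarrow\R f_*\Gm .$$
Comparing the two long exact sequences, we see that this map is bijective on $\cH^0$ and $\cH^1$, and that it identifies $\cH^2(K)$ with $\Ker(R^2f_*\Gm\to R^2g_*\Gm)$. Therefore $\HH^0(S,K)=\cO(X)^*$, $\HH^1(S,K)=\Pic(X)$ and
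$$\HH^2(S,K)=\Ker\bigl(\Br(X)\to H^0(S,R^2g_*\Gm)\bigr).$$
Locally on $S$, the $B$-torsor $G\to Y$ has a rational section, so it is injective on Brauer groups. Hence $\HH^2(S,K)=\Br_1(X,G)$.

The cone of $\Gm\to K$ is $C_X$, and we take the long exact sequence. The last term may be written as stated because $H^3(S,\Gm)\to H^3(X,\Gm)$ factors through $\HH^3(S,K)$.
\end{proof}

The next step uses linearized line bundles, as in \cite{BvH12}.

\begin{prop}\label{prop:linearize}
Let $L\subset G$ be a linear admissible subgroup with $L\sss$ simply connected, and let $h:[Y/L]\to S$ be the structure map. If $h_*\Gm=\Gm$, then
$$C_X\cong\bigl[\wh L\to\Pic^L_{Y/S}\to P\bigr].$$
The first arrow twists the linearization of $\cO_Y$ by a character, and the second is restriction to the fibres of $\pi$.
\end{prop}

\begin{proof}
We have $h_*\wh L=\wh L$ and $R^1h_*\wh L=0$. Applying $\R h_*$ to \eqref{eq:torsor} and truncating therefore gives an exact triangle
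$$\tau_{\leq1}\R h_*\Gm\to\tau_{\leq1}\R g_*\Gm\to\wh L\to{}.$$
Dividing the first two terms by $\Gm$ gives a triangle $\Pic^L_{Y/S}[-1]\to\UPic(Y)\to\wh L\to\Pic^L_{Y/S}$. Up to sign, its last map is the one described. So $\UPic(Y)\cong[\wh L\to\Pic^L_{Y/S}]$, and it remains to append $P$.
\end{proof}

\subsection{The explicit complex}

\begin{theo}\label{theo:A}
Suppose that $G$ is admissible and $G\sss$ simply connected. Then $C_X$ is canonically isomorphic, in the derived category, to
$$\wh C_X=\bigl[\wh{G\lin}\to\Pic_{X\ab/S}\oplus\wh{T_H}\to\wh{T_{H\ssc}}\bigr].$$
The first arrow sends $\chi$ to $(M_\chi,\chi|_B)$, where $M_\chi\in\Pic^0_{G\ab/S}=\Pic^0_{X\ab/S}$ is the pushout of $G\to G\ab$ by $\chi$. The second is zero on $\Pic_{X\ab/S}$ and is the natural map on $\wh{T_H}$. In particular the sequence of Proposition \ref{prop:CX} holds with $\wh C_X$ in place of $C_X$.
\end{theo}

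\begin{proof}
Put $L=G\lin$ and $A=G\ab$. A stabilizer is smooth and affine with connected fibres, so it lies in $L$. Thus $X\ab=X/L$ is an $A$-torsor, which we view as an algebraic space. The natural map
$$[Y/L]\to X\ab\times_S[Y/G]$$
is an isomorphism. Indeed, locally on $S$ its source is $[L\backslash G/B]=[A/B]$, and $B$ acts trivially on $A$. It follows that $h_*\Gm=\Gm$. A linearization for the trivial action of $B$ on $A$ is a character of $B$, so $\Pic^L_{Y/S}=\Pic_{X\ab/S}\oplus\wh{T_H}$.

Now apply Proposition \ref{prop:linearize}. The $L$-torsor $Y\to[Y/L]$ restricts to $G\to A$ on the first factor, and on the second to the torsor defined by $B\subset L$. This identifies the first arrow, up to signs which we absorb in the two summands. Line bundles from $X\ab$ are trivial on the fibres of $\pi$, which identifies the second.
\end{proof}

This proves part (A). The same method applies to groups that are not admissible.

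\begin{cor}\label{cor:anyG}
Let $G$ be any smooth connected group over a field $k$, with a maximal torus $T_G$, and let $X$ have linear admissible stabilizers. Then
$$C_X\cong\bigl[\wh{T_G}\to\Pic^{T_G}(Y_{k_s})\to\wh{T_{H\ssc}}\bigr].$$
As an abelian group, the middle term is an extension of $\Pic((T_G\backslash G)_{k_s})$ by $\wh{T_H}$.
\end{cor}

\begin{proof}
A unit on $G_{k_s}$ is a constant times a character, and a character which is trivial on $T_G$ is trivial. So $(T_G\backslash G)_{k_s}$ has only constant units, and Proposition \ref{prop:linearize} applies with $L=T_G$. The last assertion follows from \eqref{eq:torsor} for the action of $B$ on $(T_G\backslash G)_{k_s}$.
\end{proof}

\section{Brauer group of a homogeneous space with arbitrary stabilizers}

Here $G$ is admissible with $G\sss$ simply connected, and $X$ is any homogeneous space of $G$, with function field $F$. We write $L=G\lin$, $A=G\ab$, $T=G\tor$ and $N=\Ker(L\to T)$. The group $Q=G/N$ is an extension of $A$ by $T$. It is commutative, since its generic fibre is. By definition
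$$G_n=\{(g,z)\in G\times Q:\ gN=z^n\}.$$
The first projection $G_n\to G$ is faithfully flat with central kernel $Q[n]$, and $G_n$ acts on $X$ through it. The second projection has kernel $N$. So $G_n$ is admissible, with linear part $L_n=L\times_{T,[n]}T$. The transition map $G_{nm}\to G_n$, $(g,z)\mapsto(g,z^m)$, induces $[m]$ on $T=L_n\tor$ and on $A=G_n\ab$.

\subsection{Tame classes}

\begin{prop}\label{prop:tame}
Every class in $\Br(X)$ whose order is invertible in $F$ is tame. If $X$ is proper over $S$, every class is tame. If $G$ is linear and the prime $p$ is not invertible on $S$, then $\Brt(X,G)\{p\}=\Br_1(X,G)\{p\}$.
\end{prop}

\begin{proof}
The first assertion is clear unless $F$ has characteristic zero. In that case let $x\in X(K)$, with $K$ separably closed of characteristic $p$. Then $x$ factors through a strict henselization $R$ of $X$, and $\Br(L_R)\{p\}=0$ by Proposition \ref{prop:local}(d).

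Let $X$ be proper and $x\in X(K)$, with $K$ separably closed. As $L$ is normal in $G$, its geometric orbits all have the same dimension. So the orbit $O$ of $x$ is closed, hence proper. A split Borel subgroup of $L_K$ fixes a $K$-point of $O$ \cite[15.2]{Bor}. The orbit of this point under the unipotent radical of an opposite Borel subgroup is open, and it is an affine space by a theorem of Rosenlicht \cite{Bri21}. So $O$ is smooth, proper and $K$-rational, and $\Br(O)=\Br(K)=0$ \cite[6.2.11]{CTS}. The orbit map factors through $O$.

Finally let $G=L$ and $b\in\Brt(X,G)\{p\}$. Then $\rho^*b$ vanishes on $L_{F_s}$. If $F$ has characteristic $p$ this is the definition. Otherwise it follows from Proposition \ref{prop:local}(d) at a point of $X$ of residue characteristic $p$. By Proposition \ref{prop:local}(b), $\rho^*b$ vanishes on $L_R$ for every strict henselization $R$ of $X$. So $b\in\Br_1(X,G)$.
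\end{proof}

In particular part (C) holds.

\begin{prop}\label{prop:equiv}
For $b\in\Br(X)$ the following conditions are equivalent.
\begin{itemize}
\item[(i)] The class $b$ is tame.
\item[(ii)] For some $n$, one has $b(gx)=b(x)$ in $\Br(G_n\times X)$.
\item[(iii)] For some $n$, one has $b\in\Br_1(X,G_n)$.
\item[(iv)] For some $n$, the class $b$ comes from $H^2([X/G_n],\Gm)$.
\end{itemize}
\end{prop}

Put $\cG_n=[X/G_n]$, and let $q_n:X\to\cG_n$ be the projection. Let $E_n=\tau_{\leq1}\R q_{n*}\Gm$, and let $D_n$ be the cone of $\Gm\to E_n$. We form these complexes from a single injective resolution of $\Gm$ on smooth $S$-schemes, so that they are functorial in $n$. The pullback of $q_n$ along the covering $q_n$ is $G_n\times X\to X$. Hence
\begin{equation}\label{eq:En}
\HH^1(\cG_n,E_n)=\Pic(X),\qquad\HH^2(\cG_n,E_n)=\Br_1(X,G_n).
\end{equation}
The proof of the proposition uses the following lemma.

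\begin{lem}\label{lem:div}
The groups $V^i=\varinjlim\HH^i(\cG_n,D_n)$ are $\Q$-vector spaces. If $G$ is linear, then $V^1=0$.
\end{lem}

\begin{proof}
Factor $q_n$ as the $L_n$-torsor $X\to[X/L_n]$ followed by the $A$-torsor $v:[X/L_n]\to\cG_n$. We have $v_*\Gm=\Gm$, $v_*\wh T=\wh T$ and $R^1v_*\wh T=0$. So \eqref{eq:torsor} gives an exact sequence
$$0\to\cH^0(D_n)\to\wh T\to R^1v_*\Gm\to\cH^1(D_n)\to0 .$$
Translations of $A$ act trivially on the dual abelian scheme $A^\vee$ and on $\mathrm{NS}=\Pic_{A/S}/A^\vee$. Thus $R^1v_*\Gm$ is an extension of $\mathrm{NS}$ by $A^\vee$, both pulled back from $S$. The middle arrow is the map $\wh T\to A^\vee$ which classifies $Q$.

The cohomology sheaves of $D_n$ are therefore built by extensions from the three sheaves $\Ker(\wh T\to A^\vee)$, $\Coker(\wh T\to A^\vee)$ and $\mathrm{NS}$, which do not depend on $n$. The transition from $n$ to $nm$ acts on them by $m$, $m$ and $m^2$ respectively. For each of these sheaves $\mathcal F$, multiplication by any positive integer is thus bijective on $\varinjlim H^i(\cG_n,\mathcal F)$. The five lemma gives the first assertion. If $G$ is linear, then $D_n=\wh T$ and $H^1(\cG_n,\wh T)$ is torsion, so $V^1=0$.
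\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:equiv}]
(i)$\Rightarrow$(ii). Let $d$ be the order of $b$, and let $R$ be a strict henselization of $X$. By Proposition \ref{prop:local}(b), the restriction of $\rho^*b$ to $L_R$ has order invertible in $F$. By (c), it vanishes on $L_{d,R}$. So, for $u:X\to[X/L_d]$, the class $b$ has trivial image in $H^0([X/L_d],R^2u_*\Gm)$. By \eqref{eq:torsor} it belongs to the subgroup $H^2([X/L_d],u_*\Gm)$ of $\Br(X)$.

Its image in $H^2([X/L_d],\wh T)$ is killed by $d$. It vanishes at the level $n=d^2$, since the transition map multiplies $\wh T$ by $d$. So $b$ comes from $H^2([X/L_n],\Gm)$. The action $G_n\times X\to X$ induces a morphism $A\times X\to[X/L_n]$. Hence $b(gx)\in\Br(G_n\times X)$ is the pullback of a class $\gamma\in\Br(A\times X)$.

Apply Proposition \ref{prop:abelian}, over the base $X$, to $\gamma$ minus its value along the zero section. It shows that $[m]^*\gamma$ comes from $X$ for some $m$. So $b(gx)\in\Br(G_{nm}\times X)$ comes from $X$. Taking $g=1$ shows that it equals $b(x)$.

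(ii)$\Rightarrow$(iii) holds because $b$ is \'etale locally trivial.

(iii)$\Rightarrow$(iv). By \eqref{eq:En}, the obstruction to (iv) is the image of $b$ in $V^2$. It is torsion, hence zero.

(iv)$\Rightarrow$(ii) holds because the action and the projection define isomorphic maps $G_n\times X\to\cG_n$.

(ii)$\Rightarrow$(i). Let $x\in X(K)$, with $K$ separably closed of characteristic $p$. We may replace $b$ by its $p$-primary component, and must show that $b(gx)=0$ in $\Br(L_K)$. Choose a scheme section $\iota:T_K\to L_K$. Since $N\subset G_n$, the class $b(gx)$ is the pullback of $\beta(z)=b(\iota(z)x)\in\Br(T_K)$. Let $K'\supset K$ be separably closed and $s\in T(K')$. The morphism $z\mapsto\iota(s^nz)\iota(z)^{-1}$ has constant image $s^n$ in $T$, so it lifts to $G_n$. Hence $\beta(s^nz)=\beta(z)$. By Corollary \ref{cor:scaling}, $\beta$ satisfies the hypothesis of Lemma \ref{lem:product}, and so $\beta=0$.
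\end{proof}

\subsection{The formula}

\begin{theo}\label{theo:B}
For every $d\geq1$, pullback to $X$ induces an exact sequence
$$0\to\Pic(X)/d\to\varinjlim H^2\fl([X/G_n],\mu_d)\to\Brt(X,G)[d]\to0 .$$
If $G$ is linear, it induces an isomorphism $\varinjlim H^2([X/G_n],\Gm)\cong\Brt(X,G)$. If $X=G/H$, then for $M=\mu_d$ or $\Gm$ one has
$$H^2\fl([X/G_n],M)=H^2\fl(S,M)\oplus\Ext(H_n,M).$$
\end{theo}

\begin{proof}
By Lemma \ref{lem:div}, the hypercohomology of $[D_n\xrightarrow{d}D_n]$ vanishes in the limit. Hence
$$\varinjlim H^2\fl(\cG_n,\mu_d)\cong\varinjlim\HH^2(\cG_n,[E_n\xrightarrow{d}E_n]).$$
By \eqref{eq:En}, the right-hand side is an extension of $\bigcup_n\Br_1(X,G_n)[d]$ by $\Pic(X)/d$. This union is $\Brt(X,G)[d]$, by Proposition \ref{prop:equiv}. In the same way we have an exact sequence
$$V^1\to\varinjlim H^2(\cG_n,\Gm)\to\Brt(X,G)\to0,$$
and $V^1=0$ if $G$ is linear.

If $X=G/H$, then $\cG_n$ is the classifying stack $BH_n$, and the section $S\to BH_n$ splits off $H^2\fl(S,M)$. An $M$-gerbe on $BH_n$ which is trivial along this section is $BE$, where $E$ is the automorphism group of a trivializing object. This group is a central extension of $H_n$ by $M$. Another trivializing object twists $E$ by an $M$-torsor acting by conjugation, so it gives the same extension. Conversely, every central extension defines such a gerbe.
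\end{proof}

With Proposition \ref{prop:tame}, this proves part (B).

\begin{exs}
\begin{itemize}
\item If $G$ is semisimple and simply connected, then $G_n=G$. So $\Brt(G/H,G)=\Br(S)\oplus\Ext(H,\Gm)$. Over a field $k$ of characteristic $p$, for $H=\alpha_p$, the second summand contains the commutative extensions $H^1\fl(k,\alpha_p)=k/k^p$.
\item If $X=G=A$ is an abelian scheme, then for every $d$ we have an exact sequence
$$0\to(\Pic(A)/\Pic(S))/d\to\varinjlim\Ext(A[n],\mu_d)\to(\Br(A)/\Br(S))[d]\to0 .$$
\end{itemize}
\end{exs}

\subsection{Application to mixed characteristic}

In the next two corollaries, $G$ is linear and the stabilizers are linear admissible.

\begin{cor}\label{cor:Z}
If $S$ is the spectrum of the ring of integers of a number field, there is an exact sequence
$$\HH^1(S,\wh C_X)\to\Br(S)\to\Br(X)\to\HH^2(S,\wh C_X)\to H^3(S,\Gm),$$
with $\wh C_X=[\wh G\to\wh{T_H}\to\wh{T_{H\ssc}}]$. If $S=\Spec\Z$ and $X=G/H$, then $\Br(X)\cong\Pic(H_{\ov\Q})$.
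\end{cor}

\begin{proof}
Proposition \ref{prop:tame} gives $\Br(X)=\Br_1(X,G)$, and Theorem \ref{theo:A} applies. The scheme $\Spec\Z$ is simply connected and has trivial Brauer group. So the three lattices are constant and have no $H^1$ or $H^2$. As $X$ has a section, we get $\Br(X)\cong\Coker(\wh{T_H}\to\wh{T_{H\ssc}})=\Pic(H_{\ov\Q})$.
\end{proof}

In a lifted situation, the tame $p$-primary classes are exactly those which lift to characteristic zero.

\begin{cor}
Let $S$ be the spectrum of a henselian discrete valuation ring of characteristic zero, with residue field $k$ of characteristic $p$. Then $\Br(X)\{p\}\to\Br(X_k)$ is injective, with image $\Brt(X_k,G_k)\{p\}$.
\end{cor}

\begin{proof}
The sequence of Theorem \ref{theo:A} is compatible with restriction to $k$. This restriction is bijective on the cohomology of locally constant lattices, and on $H^i(-,\Gm)$ for $i\geq1$ \cite[III, 11.7]{Gro}. By the five lemma, $\Br_1(X,G)\cong\Br_1(X_k,G_k)$. Now apply Proposition \ref{prop:tame} to both sides.
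\end{proof}

\section{The remaining classes in characteristic $p$}

In this section $G$ is an admissible group over a field $k$ of characteristic $p>0$, and $X$ is a homogeneous space of $G$.

\subsection{A criterion in terms of differential forms}

\begin{theo}\label{theo:forms}
Suppose that $G\lin$ is reductive. Consider the following conditions.
\begin{itemize}
\item[(i)] $G$ acts trivially on $H^0(X,\Omega^1_{X/k})$ and on $H^0(X,\Omega^2_{X/k})$.
\item[(ii)] $\Brt(X_K,G_K)=\Br(X_K)$ for every field $K\supset k$.
\item[(iii)] $G$ acts trivially on $H^0(X,\Omega^1_{X/k})$.
\end{itemize}
Then \textup{(i)}$\Rightarrow$\textup{(ii)}$\Rightarrow$\textup{(iii)}. If the stabilizers are smooth, the three conditions are equivalent.
\end{theo}

The main step concerns a single one-parameter group.

\begin{lem}\label{lem:orbit}
Let $V$ be a smooth connected variety over a separably closed field $K$ of characteristic $p$. Let $\lambda$ be an action of $\Gm$ on $V$ which is trivial on $H^0(V,\Omega^i_{V/K})$ for $i=0,1,2$. Then $b(\lambda(t)x)=0$ in $\Br(\Gmo{K})$, for all $b\in\Br(V)$ and $x\in V(K)$.
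\end{lem}

\begin{proof}
Let $F=K(V)$, and let $\gamma$ be the restriction to $\Gmo{F_s}$ of $\lambda^*b\in\Br(\Gm\times V)$. By Proposition \ref{prop:local}(b), applied to the strict henselizations of $V$, it is enough to show that $\gamma=0$. Suppose not. After replacing $b$ by a multiple and possibly inverting $\lambda$, the class $\gamma$ has order $p$ and a non-zero component in $B_+(F_s)$. Let $t^m(\alpha_2+\alpha_1\wedge dt/t)$ be the leading term of this component.

We claim that $\alpha_1$ and $\alpha_2$ are global absolute forms on $V$. They are Galois invariant, so $\alpha_i\in\Omega^i_F$. Let $R\subset F_s$ be a strict henselization of $V$ at a point $v$. By Proposition \ref{prop:local}(b), the restriction of $\lambda^*b$ to $\Gmo{R}$ is killed by $p$. The module $\Omega^i_{\cO_{V,v}}$ is free, and the forms on $R$, $F$ and $F_s$ are obtained from it by extension of scalars. By functoriality of the leading term, $\alpha_i\in\Omega^i_R$. Since $R\cap F=\cO_{V,v}$, the form $\alpha_i$ is regular at $v$.

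Let $s\in K^{*p}$. Pulling back $\lambda^*b$ by the automorphism $\lambda(s)$ of $V$ amounts to the substitution $t\mapsto st$. Extend $\lambda(s)^*$ to $F_s$ and compare leading terms. We get $\lambda(s)^*\alpha_i=s^m\alpha_i$.

On the other hand, the space of global absolute $i$-forms has a finite filtration by $K$-subspaces, stable under $\lambda(s)^*$, whose graded pieces embed in $\Omega^j_K\otimes_KH^0(V,\Omega^{i-j}_{V/K})$. By hypothesis $\lambda(s)^*$ is therefore unipotent on it, for $i\leq2$. Choosing $s$ with $s^m\neq1$, we get $\alpha_1=\alpha_2=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:forms}]
Put $L=G\lin$. Conditions (i) and (iii) are insensitive to extension of $k$. Note first that (iii) implies $\cO(X)=k$. Otherwise, by extracting roots, we find a regular function $f$ on $X_{\ov k}$ with $df\neq0$. The invariance of $df$ and $f\,df$ then makes $f$ invariant, hence constant.

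\smallskip
(i)$\Rightarrow$(ii). We may assume $K$ separably closed. Let $b\in\Br(X_K)\{p\}$. Let $K'\supset K$ be any separably closed field, $g\in L(K')$ and $y\in X(K')$. For a cocharacter $\lambda$ of $L_{K'}$, Lemma \ref{lem:orbit} applied to $g\lambda g^{-1}$ gives
\begin{equation}\label{eq:cochar}
b(g\lambda(t)y)=0\quad\text{in }\Br(\Gmo{K'}).
\end{equation}

Next let $u:\Ga\to L_{K'}$ be a root subgroup, with coroot $\lambda$. We show that $\gamma(z)=b(gu(z)y)\in\Br(\A^1_{K'})$ is zero. Let $a$ be an indeterminate and $K''=K'(a)_s$. By \eqref{eq:cochar}, over the extensions of $K''$, and Lemma \ref{lem:product}, the class
$$b\bigl(g\,u(a)\lambda(t)u(-a)\lambda(s)\,y\bigr)\in\Br(\Gmo{K''}^2)$$
is zero. Putting $s=t^{-1}$ shows that $\gamma(a-at^2)\in\Br(K'(a)[t])$ vanishes over $K''$. By \eqref{eq:lines} this class is constant. Its values at $t=0$ and $t=1$ give $\gamma(a)=\gamma(0)=0$ in $\Br(K'(a))$. So $\gamma=0$.

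The big cell of $L_K$ is a product of root subgroups and copies of $\Gm$. For $x\in X(K)$, we have just checked the hypothesis of Lemma \ref{lem:product} for the restriction of $b(gx)$ to this cell. Hence $b(gx)=0$ in $\Br(L_K)$. The same holds over every separably closed extension of $K$, so $b$ is tame.

\smallskip
(ii)$\Rightarrow$(iii). We may assume $k$ algebraically closed, so that relative forms on $X$ are absolute forms. The group $L$ is generated by tori, and $G\ab$ has no non-trivial linear representation. If (iii) fails, there are therefore a cocharacter $\lambda$ of $L$ and a global $1$-form $\omega\neq0$ of weight $m>0$ for $\lambda$. The pullback of $\omega$ to $\Gm\times X$ is $t^m(\omega+f\,dt/t)$ for some function $f$.

Take $K=k(a)$ and $b=[a\omega]\in\Br(X_K)[p]$. The form $at^m(\omega+f\,dt/t)$ has degree $m$. It is not closed, because its differential contains the term $t^m\,da\wedge\omega$. By Lemma \ref{lem:lead}, $b$ is non-zero on the $\lambda$-orbit of the generic point, taken over $K(X)_s$. So $b$ is not tame.

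\smallskip
(iii)$\Rightarrow$(i) for smooth stabilizers. In this case the Lie algebra $\mathfrak g$ generates the tangent bundle of $X$. As $\cO(X)=k$, evaluation on $\mathfrak g$ identifies global $i$-forms equivariantly with certain alternating $i$-linear forms on $\mathfrak g$. Let $W\subset\mathfrak g^*$ be the space of global $1$-forms. The contraction of a global $2$-form with an element of $\mathfrak g$ lies in $W$. So this $2$-form factors through $\mathfrak g/W^\perp=W^*$, on which $G$ acts trivially.
\end{proof}

Thus Theorem \ref{theo:B} gives the whole Brauer group of many non-proper spaces. One example is a torsor under a semi-abelian variety on which all regular functions are constant.

\subsection{Affine homogeneous spaces}

\begin{theo}\label{theo:affine}
Suppose that $X$ is affine, and put $\mathfrak c=\max(|k|,\aleph_0)$. If $\dim X\geq2$, or if $\dim X=1$ and $k$ is imperfect, then
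$$\Br(X)/\Brt(X,G)\cong(\Q_p/\Z_p)^{(\mathfrak c)} .$$
In the other cases $\Brt(X,G)=\Br(X)$.
\end{theo}

\begin{proof}
In the other cases $\Br(X_{k_s})=0$, by Tsen's theorem. In general the quotient is $p$-primary, it is divisible by \S\ref{sec:lead}, and its cardinality is at most $\mathfrak c$. It is thus enough to embed in it an $\F_p$-vector space of dimension $\mathfrak c$.

The sheaf of absolute $1$-forms on $X$ has rank at least $2$. As $X$ is affine, there is a global form $\omega=f_1\,df_2$ with $d\omega\neq0$. The group $G\lin$ acts non-trivially on $\cO(X)$, and over $k_s$ it has a dense open subset which is a product of lines. So there are a morphism $\phi:\Gm\to G\lin_{k_s}$ and $f\in\cO(X)$ such that $f(\phi(t)x)$ has top degree $e>0$ in $t$. Put $\psi(t,x)=\phi(t)x$. This map is smooth, so $\psi^*d\omega\neq0$. Let $m_0$ and $m_1$ be the top degrees of $\psi^*\omega$ and $\psi^*d\omega$.

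For $h\in k[z]$ of degree $j$, view $\eta=\psi^*(h(f)^p\omega)$ as a form on $\Gm$ over $k(X)_s$. Its degrees are at most $pje+m_0$, and $d\eta$ has top degree exactly $m=pje+m_1$. The components of $\eta$ of degree greater than $m$ are closed. We may replace them by their images under $C$, which have degree at most $je+m_0/p$. There is $j_0$ such that, for $j\geq j_0$, this bound is less than $m$ and $m>0$. By Lemma \ref{lem:lead}, $[\eta]\neq0$ for such $j$. Hence the additive map
$$z^{j_0}k[z]\to\Br(X)/\Brt(X,G),\qquad h\mapsto[h(f)^p\omega],$$
is injective.
\end{proof}

If $G$ and $H$ are reductive, then $X=G/H$ is affine. For $\dim X\geq2$, Theorems \ref{theo:A} and \ref{theo:affine} and Proposition \ref{prop:tame} give, after the reduction of Lemma \ref{lem:sc}, an exact sequence
$$0\to\HH^2(k,\wh C_X)\{p\}\to(\Br(X)/\Br(k))\{p\}\to(\Q_p/\Z_p)^{(\mathfrak c)}\to0 .$$

\section{Comparison with earlier results}

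\subsection{Connected stabilizers}

Let $k$ have characteristic zero and $\Pic(\ov G)=0$. Then $X\ab=\Spec k$. Restricting characters to the centres maps $\wh C_X$ onto the complex $[\wh G\to\wh{Z_{\ov H\red}}\to\wh{Z_{\ov H\ssc}}]$ of \cite{Dem}. This is a quasi-isomorphism, because in degrees $1$ and $2$ the kernel is the root lattice. If instead $X(k)\neq\emptyset$, Theorem \ref{theo:A} gives $\Br_1(X,G)/\Br(k)\cong\HH^2(k,\wh C_X)$. This covers the second case of \cite{Dem}, and in characteristic $p$ the case treated in \cite[\S3]{DH}. For $X=G$ reductive over $S$, with $G'$ and $P$ as in Lemma \ref{lem:sc}, our complex is $[\wh{G'}\to\wh P]$. It is the dual algebraic fundamental complex of \cite{BvH09} and \cite{GA}.

\subsection{Arbitrary stabilizers}

For $G$ semisimple and simply connected over a field of characteristic zero, Theorem \ref{theo:B} reads $\Br(X)=H^2([X/G],\Gm)$. For finite stabilizers this is the formula of \cite[Proposition 3.2]{LA}.

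For non-smooth stabilizers, $\Br_1(X,G)$ cannot be defined with a single closed point. Let $k$ be algebraically closed of characteristic $p$, and let $X$ be the quotient of $G=\mathrm{SL}_2$ by its Frobenius kernel. The orbit map of the base point is the Frobenius morphism. It kills all of $\Br(X)[p]$, including the non-tame classes constructed in the proof of Theorem \ref{theo:affine}.

\subsection{The hypotheses}\label{sec:hyp}

\subsubsection{Admissibility}
Let $k'/k$ be purely inseparable of degree $p$, and $X=G=(R_{k'/k}\Gm)/\Gm$. This smooth connected unipotent group is the complement in $\PP^{p-1}$ of a hypersurface of degree $p$ which is integral over $k_s$. So $\Pic(G_{k_s})=\Z/p$ and $\Br_1(X,G)/\Br(k)=H^1(k,\Z/p)$. The formulas in (A) and (B) would give zero. Corollary \ref{cor:anyG} gives the correct group.

\subsubsection{Reductivity in Theorem \ref{theo:forms}}
Let $k$ be algebraically closed, and let $X'\subset\PP^5$ be the locus of $3\times2$ matrices of rank $2$. Its complement has codimension $2$, so $X'$ has no non-zero global $1$-form or $2$-form. The group $\mathrm{SL}_3$ acts transitively on the left, with smooth stabilizers, and $\Ga\subset\mathrm{PGL}_2$ acts freely on the right.

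Then $X=X'/\F_p$ has no such forms either, and it is homogeneous under $G=\mathrm{SL}_3\times(\Ga/\F_p)$ with smooth stabilizers. Let $\chi\in H^1(X,\Z/p)$ be the class of $X'$. On an orbit of $\Ga/\F_p\cong\A^1$, the class $(\chi,a)\in\Br(X_{k(a)})$ becomes $\pm[t\,da/a]$. This is non-zero over $k(a)_s$ by Lemma \ref{lem:lead}, so $(\chi,a)$ is not tame.

\subsubsection{Smoothness of the stabilizers in Theorem \ref{theo:forms}}
Let $k$ be algebraically closed of odd characteristic $p$, and
$$X=\Bigl\{(x_0:\dots:x_3:y_0:\dots:y_3)\in\PP^7:\ \sum x_iy_i^p=0,\ x\neq0,\ y\neq0\Bigr\}.$$
This smooth variety is homogeneous under $\mathrm{GL}_4\times\Gm$. Here $g\in\mathrm{GL}_4$ acts on $y$ by $g$ and on $x$ by the inverse transpose of $g^{(p)}$, and $\Gm$ scales $x$.

The cone $\widetilde X$ over $X$ is the complement of a closed subset of codimension $3$ in an affine hypersurface. So its regular functions are polynomials and $H^1(\widetilde X,\cO)=0$. By the conormal sequence, every $1$-form on $\widetilde X$ is the restriction of a polynomial form, and so has only components of positive degree. Hence $H^0(X,\Omega^1_{X/k})=0$.

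Put $v=x_3/x_2$ and $\omega=x_1x_2^{p-1}y_0^{-p}\,dv$. This form is regular where $y_0\neq0$. The equation of $X$ gives
$$\omega=-\frac{x_0x_2^{p-1}}{y_1^p}\,dv-\Bigl(\frac{x_2y_2}{y_0y_1}\Bigr)^pdv-\Bigl(\frac{x_2y_3}{y_0y_1}\Bigr)^pv\,dv .$$
The first term is regular where $y_1\neq0$, and the other two are exact. So $[\omega]\in\Br(k(X))$ is unramified outside the locus $y_0=y_1=0$, which has codimension $2$. By purity \cite{Ces}, $[\omega]\in\Br(X)$. Scaling $x$ by $t$ turns $\omega$ into $t^p\omega$, which is not closed. By Lemma \ref{lem:lead}, $[\omega]$ is not tame. Thus (iii) does not imply (ii) for non-smooth stabilizers.

\end{document}
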